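\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage[margin=1.0in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal{A}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\HP}{HH^{per}_*}
\newcommand{\Br}{\mathrm{Bar}}

\begin{document}
\title{$p$-curvature of the categorical $t$-connection and tensor algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\mathcal{C}$ be a smooth and proper differential $\mathbb{Z}/2$-graded category over $\mathbb{C}$. Z.~Chen recently proved that the $t$-connection on its periodic cyclic homology is regular singular, as conjectured by Katzarkov-Kontsevich-Pantev, and has quasi-unipotent monodromy. We give a short proof of this theorem. As in Chen's argument, the point is to show that the $p$-curvature is nilpotent. We do so without computing it. In characteristic $p$, the periodic cyclic homology of a smooth algebra is a quotient of the weight $p$ part of that of a tensor algebra. The complex computing this part has a finite filtration whose associated graded is quasi-isomorphic to the corresponding complex of an algebra with zero differential, and there the $p$-curvature vanishes by Fermat's little theorem.
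\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Main result and motivation}
This note concerns the singularity of a differential equation attached to a non-commutative space.

For a differential $\mathbb{Z}/2$-graded (d$(\mathbb{Z}/2)$g) category $\mathcal{C}$ over $\mathbb{C}$, the periodic cyclic homology $\HP(\mathcal{C})$ is a vector space over $\mathbb{C}((t))$. It carries the \emph{categorical $t$-connection} \cite{KKP}\cite{Sh1}, which is induced by the chain level operator
\begin{equation}\label{eq:intro}
\nabla_{\partial_t}=\frac{\partial}{\partial t}+\frac{\Gamma}{2t}+\frac{e_d+tE_d}{2t^2}
\end{equation}
(the notation is explained in Section 2). A finite-dimensional connection over $\mathbb{C}((t))$ has a \emph{regular singularity} if in some basis $\nabla_{t\partial_t}=t\partial_t+\Omega(t)$ with $\Omega\in M_n(\mathbb{C}[[t]])$. The eigenvalues of its monodromy are then the numbers $e^{-2\pi i\lambda}$, for $\lambda$ an eigenvalue of $\Omega(0)$.

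Despite the double pole in \eqref{eq:intro}, Katzarkov, Kontsevich and Pantev \cite{KKP} conjectured that the singularity is regular whenever $\mathcal{C}$ is smooth and proper. For matrix factorizations of an isolated hypersurface singularity, Shklyarov's comparison \cite{Sh1} reduces this to the classical theory of the Gauss-Manin system. The general case was settled by Chen.

\begin{thm}[Chen, {\cite[Theorem 1.2]{Ch1}}]\label{thm:main}
Let $\mathcal{C}$ be a smooth and proper d$(\mathbb{Z}/2)$g category over $\mathbb{C}$. Then the connection \eqref{eq:intro} on $\HP(\mathcal{C})$ is regular singular at $t=0$, and every eigenvalue of its monodromy is a root of unity.
\end{thm}

Our purpose is to give a simpler proof, which relies on no result of \cite{Ch1}.

\subsection{Methods of proof}
We keep Chen's overall plan. One spreads $\mathcal{C}$ out over a finitely generated ring by a theorem of To\"en \cite{To}, and then applies a criterion of Katz \cite{Ka}. The new part is the argument in characteristic $p$, which takes the place of Sections 3 and 4 of \cite{Ch1}.

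\subsubsection{$p$-curvature}
Write $\nabla=\nabla_{t\partial_t}$. In characteristic $p$ one has $(t\partial_t)^p=t\partial_t$, so the $p$-curvature along $t\partial_t$ is
\begin{equation}
\psi=\nabla^p-\nabla .
\end{equation}
Katz's criterion says that a connection is regular singular with quasi-unipotent monodromy if its reductions have nilpotent $p$-curvature. The substance of Theorem \ref{thm:main} is therefore the following statement, which is also due to Chen \cite[Corollary 4.2]{Ch1}.

\begin{thm}[cf.\ Theorem \ref{thm:nilpotence}]\label{thm:nilpotence intro}
If $\A$ is a smooth d$(\mathbb{Z}/2)$g algebra over a field of odd characteristic $p$, then $\psi$ is nilpotent on $\HP(\A)$.
\end{thm}

The closest earlier arguments are of two kinds.
\begin{itemize}
\item Katz \cite{Ka} showed that the $p$-curvature of a Gauss-Manin connection vanishes on the associated graded of the conjugate filtration. Petrov, Vaintrob and Vologodsky \cite{PVV} carried this over to families of $\mathbb{Z}$-graded dg categories, using Kaledin's non-commutative Cartier theory. As explained in \cite[Section 1.2.1]{Ch1}, that approach needs boundedness conditions which are unavailable for $\mathbb{Z}/2$-gradings.
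\item Chen \cite{Ch1} computes $\psi$. He represents it by an equivariant class in the Kontsevich-Soibelman operad, compares a cactus model of this operad with a configuration space model, and applies $C_p$-localization. The outcome expresses $\psi$ through a multiplicative action of $HH^{even}(\A)$, evaluated on the nilpotent class $[d]$. Rezchikov \cite{Re} obtained a related formula in the $\mathbb{Z}$-graded case by means of cyclotomic spectra.
\end{itemize}

\subsubsection{Tensor algebras}
We start from the observation that $\psi=0$ for an algebra with zero differential, since $\nabla$ is then diagonal with eigenvalues in $\mathbb{F}_p$. To reduce to this case, we let a bimodule vary.

For an $\A$-bimodule $M$, the tensor algebra $T_\A M$ is graded by the number of factors of $M$, which we call the weight. The weight $p$ part $\HP(T_\A M)_{(p)}$ is a connection depending functorially on $M$. We prove two facts about it.
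\begin{enumerate}
\item If $M$ is a free bimodule, it agrees with the weight $p$ part for an algebra with zero differential. So its $p$-curvature vanishes (Proposition \ref{prop:free}).
\item If $M$ is the diagonal bimodule, then $T_\A M=\A[z]$, and setting $z=1$ maps it onto $\HP(\A)$. The reason is that $z^p$ has derivative zero (Proposition \ref{prop:diagonal}).
\end{enumerate}
Smoothness makes the diagonal a homotopy retract of a finite extension of free bimodules, and Theorem \ref{thm:nilpotence intro} follows. The argument involves no operads, no $C_p$-equivariant homology and no Hochschild cochains. It does not yield Chen's formula for $\psi$, and we do not reprove the bounds on Jordan blocks that he derives from that formula.

The ingredients taken separately are not new. Smoothness is used through a truncated bar resolution, as in Chen's proof that $[d]$ is nilpotent. The resolution \eqref{eq:resolution} of a tensor algebra is classical \cite{CQ}, and the link between tensor algebras and cyclic tensor powers of a bimodule is familiar from $K$-theory, see e.g.\ \cite{LM}. The choice of weight $p$ was suggested by Kaledin's treatment of the Cartier isomorphism by $p$-th cyclic tensor powers \cite{Kal1}\cite{Kal2}, and our filtration plays the role of the conjugate filtration. What tensor algebras add is that all the comparison maps come from homomorphisms of algebras, so they commute with the connection automatically.

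\subsection*{Organization}
Section 2 recalls the $t$-connection and its formal properties. Section 3 proves the two facts about tensor algebras, and Section 4 deduces Theorem \ref{thm:nilpotence intro}. Section 5 passes to characteristic zero; it includes a proof of Katz's criterion in the form we need.

\section{The categorical $t$-connection}
All complexes are $\mathbb{Z}/2$-graded. From now on, an \emph{algebra} is a unital d$(\mathbb{Z}/2)$g algebra over a commutative ring $R$ containing $\frac12$, and modules are dg modules. These are the same as $\mathbb{Z}$-graded objects over $R[u^{\pm1}]$ with $|u|=2$, so the usual homological algebra applies. An algebra $\A$ is \emph{proper} if it is compact in the derived category of complexes over $R$. It is \emph{smooth} if it is compact in the derived category $D(\A^e)$ of bimodules.

\subsection{Cyclic chains}
Put $\bar\A=\A/R\cdot1$. The normalized Hochschild complex of a bimodule $L$ is
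\[
CC_*(\A,L)=\bigoplus_{n\ge0}L\otimes\bar\A[1]^{\otimes n},
\]
with homology $HH_*(\A,L)$. We call $n$ the \emph{length}. The differential $b$ is the signed sum of all ways to apply $d$ to one entry or to multiply two cyclically adjacent entries. On $CC_*(\A)=CC_*(\A,\A)$ there are further operators, given on $x=a_0\otimes\cdots\otimes a_n$ by
\begin{equation}\label{eq:operators}
\begin{aligned}
Bx&=\sum_{0\le i\le n}\pm\,1\otimes a_i\otimes\cdots\otimes a_n\otimes a_0\otimes\cdots\otimes a_{i-1},\\
\Gamma x&=-nx,\\
e_dx&=\pm\,(da_n)a_0\otimes a_1\otimes\cdots\otimes a_{n-1}\qquad(e_dx=0\text{ if }n=0),\\
E_dx&=\sum_{1\le i\le j\le n}\pm\,1\otimes a_i\otimes\cdots\otimes da_j\otimes\cdots\otimes a_n\otimes a_0\otimes\cdots\otimes a_{i-1}.
\end{aligned}
\end{equation}
The signs depend only on the positions and parities of the entries, and their values will play no role.

For a module $X$, let $X((t))$ denote the Laurent series in an even variable $t$ with coefficients in $X$. Then $\HP(\A)$ is the homology of $(CC_*(\A)((t)),b+tB)$. By the Cartan homotopy formula \cite{Ge}, the operator
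\begin{equation}\label{eq:nabla}
\nabla=t\partial_t+\frac{\Gamma}{2}+\frac{e_d+tE_d}{2t}
\end{equation}
satisfies $[\nabla,b+tB]=\frac12(b+tB)$. So it preserves cycles and boundaries, and the induced operator on $\HP(\A)$ is by definition the $t$-connection along $t\partial_t$. The same formulas apply to categories. We have followed the conventions of \cite{Ch1}; everything below applies verbatim to the mirror-image formulas of \cite[Section 2.3]{Sh2}.

Suppose that $\A$ has an additional grading by \emph{weights} $w\geq0$, compatible with the product and preserved by $d$. All the operators above preserve the total weight of a chain. We write $CC_*(\A)_{(w)}$ for the weight $w$ summand, and $\HP(\A)_{(w)}$ for the homology of $CC_*(\A)_{(w)}((t))$, with its operator $\nabla$.

\subsection{Formal properties}
\begin{lemma}\label{lem:formal}
Let the ground ring be a field.
\begin{enumerate}
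\item[(a)] The map on chains induced by a homomorphism of algebras, or by a dg functor, commutes with $b$, $B$ and $\nabla$.
\item[(b)] If such a map is an isomorphism on $HH_*$, then it is an isomorphism on $\HP$. This applies in particular to a quasi-isomorphism of algebras. For a homomorphism preserving weights, the same holds in each weight separately.
\item[(c)] If the characteristic is $p$ and $\A$ has zero differential, then $\nabla^p=\nabla$ on $CC_*(\A)((t))$.
\end{enumerate}
\end{lemma}
\emph{Proof}. Part (a) is visible from the formulas.

In (b), the cone $X$ of the map is $b$-acyclic. If $x=t^mx_m+t^{m+1}x_{m+1}+\cdots$ is a cycle in $X((t))$, then $bx_m=0$, so $x_m=by_m$ for some $y_m$. Subtracting $(b+tB)(t^my_m)$ and repeating shows that $x$ is a boundary. A quasi-isomorphism of algebras is an isomorphism on $HH_*$ by the increasing filtration by length.

In (c) we have $e_d=E_d=0$. So $\nabla$ multiplies $t^mx$, for $x$ of length $n$, by $m-\frac n2\in\mathbb{F}_p$. \qed

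We also need the standard external product \cite[Section 4.3]{Lo}, \cite[Section 4]{GJ}, whose $\mathbb{Z}/2$-graded form is written out in \cite[Section 2.2]{Sh2}. It is the pairing
\[
CC_*(\A)((t))\otimes CC_*(\A')((t))\to CC_*(\A\otimes\A')((t)),\qquad x\times y=\mathrm{sh}(x,y)+t\,\mathrm{sh}'(x,y),
\]
where $\mathrm{sh}$ and $\mathrm{sh}'$ are the signed sums over shuffles and cyclic shuffles of the entries of $x$ and $y$. It is natural in both algebras, adds weights, and satisfies the Leibniz rule for $b+tB$.\footnote{This rule and the Cartan homotopy formula hold over every ground ring. They are identities between universal formulas with integer coefficients, so it suffices to know them for free dg algebras over $\mathbb{Z}$, and hence over $\mathbb{Q}$.} When $\A'=R$ we have $x\times1=x$, because every term of $\mathrm{sh}'(x,1)$ vanishes in the normalized complex.

\section{Cyclic homology of tensor algebras}
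In this section and the next, $\A$ is an algebra over a field $\kk$ of odd characteristic $p$, and $\otimes$ means $\otimes_\kk$. The tensor algebra of an $\A$-bimodule $M$ is
\[
T_\A M=\A\oplus M\oplus(M\otimes_\A M)\oplus\cdots,
\]
with $M^{\otimes_\A w}$ in weight $w$. We call $M$ \emph{flat} if $M\otimes_\A-$ preserves quasi-isomorphisms.

\subsection{Free bimodules}
For a right $\A$-module $Y$, the complex $CC_*(\A,\A\otimes Y)$ is the bar resolution of $Y$, up to a cyclic reordering of the factors. Hence
\begin{equation}\label{eq:bar}
Y\longrightarrow CC_*(\A,\A\otimes Y),\quad y\mapsto1\otimes y,\qquad\text{is a quasi-isomorphism.}
\end{equation}
The next lemma is well known.

\begin{lemma}\label{lem:les}
Let $M$ be flat and $w\ge1$. There is a long exact sequence
\[
\cdots\to HH_*(\A,M^{\otimes_\A w})\to HH_*(\A,M^{\otimes_\A w})\to HH_*(T_\A M)_{(w)}\to\cdots,
\]
natural in the pair $(\A,M)$.
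\end{lemma}
\emph{Proof}. Put $T=T_\A M$ and consider the sequence of $T$-bimodules
\begin{equation}\label{eq:resolution}
0\to T\otimes_\A M\otimes_\A T\to T\otimes_\A T\to T\to0,
\end{equation}
whose maps are $x\otimes m\otimes y\mapsto xm\otimes y-x\otimes my$ and multiplication. It is exact, since its weight $w$ part is $M^{\otimes_\A w}$ tensored with the augmented chain complex $0\to\kk^w\to\kk^{w+1}\to\kk\to0$ of a path with $w$ edges.

For every $(\A,T)$-bimodule $L$, the maps $\A\subset T$ and $l\mapsto 1\otimes l$ induce a quasi-isomorphism
\begin{equation}\label{eq:change}
CC_*(\A,L)\to CC_*(T,T\otimes_\A L).
\end{equation}
Indeed, as functors of $L$ both sides preserve direct sums, shifts and cones, and by flatness they preserve quasi-isomorphisms. So it is enough to treat the generator $L=\A\otimes T$. In that case \eqref{eq:bar} identifies both sides with $T$, compatibly with the map.

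Now apply the exact functor $CC_*(T,-)$ to \eqref{eq:resolution}, use \eqref{eq:change} for $L=M\otimes_\A T$ and $L=T$, and take the weight $w$ part. All the maps used are natural in $(\A,M)$. \qed

\begin{prop}\label{prop:free}
Let $V$ be a complex over $\kk$ and $M=\A\otimes V\otimes\A$. Then $\psi=0$ on $\HP(T_\A M)_{(w)}$ for every $w\ge1$.
\end{prop}
\emph{Proof}. Choose a graded subspace of cycles $U\subset V\otimes\A$ mapping isomorphically onto the homology of $V\otimes\A$. The map $U\to M$, $y\mapsto1\otimes y$, is a morphism of pairs $(\kk,U)\to(\A,M)$, and both bimodules are flat. It gives a homomorphism of algebras
\[
T_\kk U\to T_\A M
\]
whose source has zero differential.

We have $M^{\otimes_\A w}=\A\otimes Y$, where $Y=(V\otimes\A)^{\otimes w}$ is a right module through its last factor. The map $CC_*(\kk,U^{\otimes w})\to CC_*(\A,M^{\otimes_\A w})$ is the composite
\[
U^{\otimes w}\to Y\to CC_*(\A,\A\otimes Y).
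\]
The first arrow is a quasi-isomorphism by the K\"unneth formula, and the second by \eqref{eq:bar}. By Lemma \ref{lem:les} and the five lemma, $T_\kk U\to T_\A M$ is an isomorphism on $HH_*(-)_{(w)}$. By Lemma \ref{lem:formal}(a) and (b), it induces an isomorphism $\HP(T_\kk U)_{(w)}\cong\HP(T_\A M)_{(w)}$ commuting with $\nabla$. On the left side $\psi=0$ by Lemma \ref{lem:formal}(c). \qed

\subsection{The diagonal bimodule}
For $M=\A$ the tensor algebra is $\A[z]=\A\otimes\kk[z]$, where $z$ is even, closed and of weight one. Let $\mathrm{ev}:\A[z]\to\A$ be the homomorphism $z\mapsto1$.

\begin{prop}\label{prop:diagonal}
The map $\mathrm{ev}_*:\HP(\A[z])_{(p)}\to\HP(\A)$ is surjective.
\end{prop}
\emph{Proof}. We first extend $\zeta_0=z^p$ to a cycle
\[
\zeta=\sum_{i\ge0}t^i\zeta_i\in CC_*(\kk[z])_{(p)}[[t]],\qquad\zeta_i\text{ of length }2i .
\]
This means solving $b\zeta_{i+1}=-B\zeta_i$ for all $i\geq 0$. The Hochschild homology of $\kk[z]$ is graded by length. It vanishes in lengths $\ge2$, and in length $1$ it is identified with $\kk[z]\,\mathrm{d}z$ by $f\otimes g\mapsto fg'\,\mathrm{d}z$. The class of $B\zeta_0=1\otimes z^p$ is $pz^{p-1}\mathrm{d}z=0$, so $\zeta_1$ exists. For $i\ge1$ the chain $B\zeta_i$ has length at least $3$, and $bB\zeta_i=-Bb\zeta_i=B^2\zeta_{i-1}=0$. So $\zeta_{i+1}$ exists. Since $b$ and $B$ preserve weights, all $\zeta_i$ can be taken of weight $p$.

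The normalized complex of $\kk$ is zero in positive lengths, so setting $z=1$ sends $\zeta$ to $1$. If $x$ is a cycle in $CC_*(\A)((t))$, then $x\times\zeta$ is a cycle in $CC_*(\A[z])_{(p)}((t))$. By naturality, $\mathrm{ev}_*(x\times\zeta)=x\times1=x$. \qed

\section{Nilpotence of $p$-curvature}
Consider the bar resolution of the diagonal bimodule,
\[
\epsilon:\Br=\bigoplus_{i\ge0}\A\otimes\bar\A[1]^{\otimes i}\otimes\A\longrightarrow\A .
\]
We call $i$ the \emph{bar degree}. The differential of $\Br$ is $d'+d''$. Here $d'$ is the tensor product differential, which preserves the bar degree, and $d''$ multiplies adjacent entries, which lowers it by one. The bimodule $\Br$ is h-projective and flat, and it is the increasing union of the sub-bimodules $\Br_{\le N}$.

If $\A$ is smooth, then $\Br$ is compact in $D(\A^e)$, so its identity factors in $D(\A^e)$ through some $\Br_{\le N}$. By h-projectivity there is then a map of dg bimodules
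\begin{equation}\label{eq:section}
s:\Br\to\Br_{\le N}\quad\text{such that}\quad\epsilon s:\Br\to\A\quad\text{is a quasi-isomorphism.}
\end{equation}

\begin{thm}\label{thm:nilpotence}
Let $\A$ be a smooth algebra over $\kk$, and let $N$ be as in \eqref{eq:section}. Then $\psi^{pN+1}=0$ on $\HP(\A)$.
\end{thm}
\emph{Proof}. Put $T=T_\A(\Br_{\le N})$. The maps $s$ and $\epsilon$ induce homomorphisms of algebras
\[
T_\A(\Br)\longrightarrow T\longrightarrow\A[z]
\]
which preserve weights. In weight $w$ their composite is $(\epsilon s)^{\otimes_\A w}$, which is a quasi-isomorphism because $\Br$ is flat. By Lemma \ref{lem:formal}(b) the composite is an isomorphism on $\HP(-)_{(p)}$, so the second map is surjective on $\HP(-)_{(p)}$. Together with Proposition \ref{prop:diagonal}, this gives surjections
\[
\HP(T)_{(p)}\twoheadrightarrow\HP(\A[z])_{(p)}\twoheadrightarrow\HP(\A).
\]
They commute with $\nabla$ by Lemma \ref{lem:formal}(a). It remains to show that $\psi^{pN+1}=0$ on $\HP(T)_{(p)}$.

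Extend the bar degree additively to $T$ and to its Hochschild chains, with $\A\subset T$ in bar degree zero. Let $F_j\subset CC_*(T)_{(p)}((t))$ consist of the series whose coefficients have bar degree at most $j$. A chain of weight $p$ contains exactly $p$ factors from $\Br_{\le N}$, so
\[
0=F_{-1}\subset F_0\subset\cdots\subset F_{pN}=CC_*(T)_{(p)}((t)).
\]
The product of $T$ preserves the bar degree. The differential of $T$ is again a sum $d'+d''$, where $d'$ preserves the bar degree and $d''$ lowers it. The formulas of Section 2.1 therefore show that $b+tB$ and $\nabla$ preserve each $F_j$, and that they act on $\bigoplus_jF_j/F_{j-1}$ by the same formulas with $d''$ omitted. In other words, this finite direct sum is the weight $p$ periodic cyclic complex, with its operator $\nabla$, of the algebra
\[
(T,d')=T_\A(\A\otimes V\otimes\A),\qquad V=\bigoplus_{i\le N}\bar\A[1]^{\otimes i}.
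\]
By Proposition \ref{prop:free}, $\psi=0$ on each $H_*(F_j/F_{j-1})$. The sequence
\[
H_*(F_{j-1})\to H_*(F_j)\to H_*(F_j/F_{j-1})
\]
is exact and commutes with $\nabla$, so $\psi$ maps $H_*(F_j)$ into the image of $H_*(F_{j-1})$. By induction $\psi^{j+1}=0$ on $H_*(F_j)$. Take $j=pN$. \qed

\section{Proof of Theorem \ref{thm:main}}
The passage to characteristic zero rests on two known theorems.

\begin{thm}[To\"en; Kaledin-Konovalov-Magidson]\label{thm:toen}
For a smooth and proper algebra $\A$ over $\mathbb{C}$, there are a finitely generated subring $R\subset\mathbb{C}$ and a smooth and proper algebra $\A_R$ over $R$ such that $\A_R\otimes^{\mathbb{L}}_R\mathbb{C}$ is quasi-isomorphic to $\A$.
\end{thm}
The $\mathbb{Z}$-graded case is \cite{To}. By \cite[Theorem 3.2]{KKM}, the category of smooth and proper $E_1$-algebras over an $E_\infty$-ring commutes with filtered homotopy colimits in that ring. Theorem \ref{thm:toen} is the case $\mathbb{C}[u^{\pm1}]=\mathrm{colim}_R\,R[u^{\pm1}]$.

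The second is Katz's criterion \cite[Theorem 13.0]{Ka}, in the version for Laurent series noted in \cite[Appendix A]{Ch2}. For completeness we reproduce Katz's argument. We shall use twice that for a domain $R$ the directed union
\begin{equation}\label{eq:field}
K_R=\bigcup_{0\ne f\in R}R[1/f]((t))
\end{equation}
is a field: a nonzero series becomes invertible once its leading coefficient is inverted.

\begin{thm}[Katz]\label{thm:katz}
Let $R\subset\mathbb{C}$ be a finitely generated subring, and let $\nabla=t\partial_t+\Omega$ with $\Omega\in M_n(R((t)))$. Suppose that for every homomorphism from $R$ to a finite field $\kk$, the operator $\psi=\nabla^p-\nabla$ on $\kk((t))^n$ is nilpotent, where $p=\mathrm{char}\,\kk$. Then $\nabla$ is regular singular over $\mathbb{C}((t))$, and the eigenvalues of its monodromy are roots of unity.
\end{thm}
\emph{Proof}. The hypothesis persists if we adjoin finitely many complex numbers to $R$. By the cyclic vector lemma \cite[II.1.3]{De}, $K_R^n$ has a basis of the form $v,\nabla v,\dots,\nabla^{n-1}v$. After enlarging $R$, this is a basis of $R((t))^n$. Write $\nabla^nv=\sum_{i=1}^na_i\nabla^{n-i}v$.

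Let $\rho\ge0$ be the least rational number such that no $t^{i\rho}a_i$ has a pole. Let $q$ be its denominator, and adjoin $1/q$ to $R$. The vectors $v_j=t^{j\rho}\nabla^jv$ satisfy
\[
\nabla v_j=t^{-\rho}v_{j+1}+j\rho\,v_j,\qquad v_n=\sum_it^{i\rho}a_i\,v_{n-i}.
\]
So in the basis $v_0,\dots,v_{n-1}$ over $R((t^{1/q}))$ we have
\begin{equation}\label{eq:leading}
\nabla=t\partial_t+t^{-\rho}\big(Q+O(t^{1/q})\big),
\end{equation}
where $Q$ is the companion matrix of $x^n-\sum_ic_ix^{n-i}$ and $c_i\in R$ is the constant term of $t^{i\rho}a_i$. Over a finite field $\kk$ receiving a map from $R$, the Leibniz rule shows that $\psi$ is $\kk((t^{1/q}))$-linear. Hence it is still nilpotent after adjoining $t^{1/q}$.

Suppose $\rho>0$. Then \eqref{eq:leading} gives $\psi=t^{-p\rho}(Q^p+O(t^{1/q}))$ over $\kk$, so $Q$ is nilpotent over $\kk$, and every $c_i$ maps to zero in $\kk$. The maximal ideals of $R$ have finite residue fields and zero intersection, so all $c_i$ vanish. This contradicts the minimality of $\rho$. Thus $\rho=0$ and $q=1$, and \eqref{eq:leading} shows that $\nabla$ is regular singular.

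Now $\psi=Q^p-Q+O(t)$ over $\kk$, so $Q^p-Q$ is nilpotent over $\kk$. Let $\lambda$ be an eigenvalue of $Q$ and adjoin it to $R$. Every homomorphism $R\to\overline{\mathbb{F}}_p$ has finite image, and so sends $\lambda$ into $\mathbb{F}_p$. By \cite[Proposition 5.23]{AM} there is a nonzero $g\in\mathbb{Z}[\lambda]$ such that every homomorphism $\mathbb{Z}[\lambda]\to\overline{\mathbb{F}}_p$ not killing $g$ extends to $R$. If $\lambda$ were transcendental, then for large $p$ we could send it to any element of $\overline{\mathbb{F}}_p$ outside a finite set, which is a contradiction. So $\lambda$ is algebraic, and its minimal polynomial splits into linear factors modulo almost all primes. By Kronecker's theorem (a special case of the Chebotarev density theorem), $\lambda\in\mathbb{Q}$. \qed

\emph{Proof of Theorem \ref{thm:main}}.

\textbf{Step 1: reduction to an algebra}. The bar resolution of the diagonal of $\mathcal{C}$ is the directed union, over finite sets $\Sigma$ of objects, of the sub-bimodules whose intermediate objects lie in $\Sigma$. By smoothness, the diagonal is a retract of one of them in the derived category. Fixing one variable shows that every representable module lies in the localizing subcategory generated by $\Sigma$. So $G=\bigoplus_{X\in\Sigma}X$ is a compact generator.

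Put $\A=\mathrm{End}(G)$. The dg functors $\mathcal{C}\to\mathrm{Perf}(\mathcal{C})\leftarrow\A$ are Morita equivalences. Hence $\A$ is smooth and proper, and both functors are isomorphisms on $HH_*$ \cite{Ke}. By Lemma \ref{lem:formal} we may replace $\mathcal{C}$ by $\A$.

Take $R\ni\frac12$ and $\A_R$ as in Theorem \ref{thm:toen}, and replace $\A_R$ by a semi-free resolution as an algebra. For every homomorphism $R\to R'$, the algebra $\A_{R'}=\A_R\otimes_RR'$ is then the derived base change, and so is smooth and proper. By Lemma \ref{lem:formal} we may assume $\A=\A_{\mathbb{C}}$.

\textbf{Step 2: one connection matrix for all fibers}. We claim that, after inverting a nonzero element of $R$, there is a matrix $\Omega\in M_n(R((t)))$ such that
\begin{equation}\label{eq:fibers}
(\HP(\A_{R'}),\nabla)\cong(R'((t))^n,\;t\partial_t+\Omega)\qquad\text{for every }R\to R'.
\end{equation}
Call a map $X((t))\to Y((t))$ a \emph{series map} if it is given by an element of $\mathrm{Hom}_R(X,Y)((t))$. Series maps can be composed, and they can be base changed along $R\to R'$ coefficient by coefficient.

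Since $\A_R$ is semi-free, $C=CC_*(\A_R)$ is an h-projective complex over $R$ which computes $\A_R\otimes^{\mathbb{L}}_{\A_R^e}\A_R$. By smoothness it lies in the thick subcategory generated by the complex $\A_R$. By properness its homology $H$ is therefore finitely generated. After inverting an element of $R$ we may assume that $H$ is free. A choice of cycles then gives a quasi-isomorphism $(H,0)\to(C,b)$ of h-projective complexes, which is thus part of a deformation retraction of $C$ onto $H$.

The homological perturbation lemma (see e.g.\ \cite{Cr}) turns this into a deformation retraction of $(C((t)),b+tB)$ onto a complex $(H((t)),\delta)$. Its formulas are geometric series in $thB$ and $tBh$, where $h$ is the original homotopy, so $\delta$ and all the new maps are series maps.

Over the field $K_R$ of \eqref{eq:field}, the finite-dimensional complex $(H\otimes_RK_R,\delta)$ deformation retracts onto its homology. This retraction involves finitely many matrix entries, so after inverting one more element of $R$ it is defined over $R((t))$. Composing the two retractions, and writing $D=b+tB$, we obtain series maps $I:R((t))^n\to C((t))$, $\Pi:C((t))\to R((t))^n$ and $\eta:C((t))\to C((t))$ with
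\[
DI=0,\qquad\Pi D=0,\qquad\Pi I=1,\qquad1-I\Pi=D\eta+\eta D .
\]
These identities survive base change, and $C\otimes_RR'=CC_*(\A_{R'})$. So $I$ and $\Pi$ identify $\HP(\A_{R'})$ with $R'((t))^n$. The connection becomes $\Pi\nabla I=t\partial_t+\Omega$, where
\[
\Omega=\Pi\circ\Big(t\frac{\partial I}{\partial t}+\Big(\frac\Gamma2+\frac{e_d+tE_d}{2t}\Big)I\Big)\in M_n(R((t))).
\]
This proves \eqref{eq:fibers}.

\textbf{Step 3: conclusion}. Let $R\to\kk$ be a homomorphism to a finite field. The characteristic is odd and $\A_\kk$ is smooth. By Theorem \ref{thm:nilpotence} and \eqref{eq:fibers}, the connection $t\partial_t+\Omega$ has nilpotent $p$-curvature over $\kk((t))$. By Theorem \ref{thm:katz} it is regular singular over $\mathbb{C}((t))$, and the eigenvalues of its monodromy are roots of unity. By \eqref{eq:fibers} for $R'=\mathbb{C}$, it is the $t$-connection on $\HP(\A)$. \qed

\end{document}
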